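\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,9.5in},centering]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Kaw}{Kaw}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Bl}{Bl}
\newcommand{\Kawt}{\Kaw^{\mathrm{top}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\title{No rational ball slices every negative amphichiral knot}
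\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Prisa, Lee and \c{S}avk proved that every negative amphichiral knot is slice in a boundary connected sum of copies of the Kawauchi manifold $V$, and asked whether more than one copy is ever needed. We show that no fixed number of copies is enough. For each $n$, we construct a negative amphichiral knot that is smoothly slice in $\natural^nV$, but is not even topologically slice in a rational ball whose first homology with $\Z_2$ coefficients has dimension less than $n$. In the topological category we find the optimal form of their theorem: a negative amphichiral knot whose Alexander polynomial has degree $2g$ is slice in $\max\{1,g-2\}$ copies of $V$, and this is best possible for every $g\ge1$. We also answer a second question of theirs, by showing that a negative amphichiral knot need not be concordant to a strongly negative amphichiral knot.
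\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A knot $K\subset S^3$ is \emph{negative amphichiral} if some orientation-reversing diffeomorphism of $S^3$ carries $K$ to itself and reverses its orientation. It is \emph{strongly negative amphichiral} if this diffeomorphism can be taken to be an involution. The two notions agree for hyperbolic knots \cite{Kaw79}, but not for satellite knots \cite{Har80}.

Kawauchi \cite{Kaw09} showed that a strongly negative amphichiral knot bounds a smooth disk in a rational homology ball. Levine \cite{Lev23} then found that Kawauchi's ball is the same for all such knots. This ball $V$, the \emph{Kawauchi manifold}, has $H_1(V)\cong\Z_2$. Following a partial result of Kim and Wu \cite{KW18}, Di Prisa, Lee and \c{S}avk \cite[Theorem~1]{DLS26} removed the need for an involution: every negative amphichiral knot or link is smoothly slice in $\natural^nV$ for some $n$. They write $\Kaw(K)$ for the least such $n$, and ask whether it can exceed $1$ for a negative amphichiral knot \cite[Question~1]{DLS26}.

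Let $\Kawt(K)\le\Kaw(K)$ be the corresponding number for locally flat disks. Our main result is that both invariants take every positive value on negative amphichiral knots, and that other rational balls do no better than sums of $V$.

\begin{introthm}\label{thm:lower}
For every $n\ge1$ there is a negative amphichiral knot $K_n$, with $\deg\Delta_{K_n}=2n+4$, such that
\begin{enumerate}
\item $K_n$ is smoothly slice in $\natural^nV$,
\item if $K_n$ bounds a locally flat disk in a topological rational homology ball $X$, then $\dim H_1(X;\Z_2)\ge n$.
\end{enumerate}
In particular, $\Kaw(K_n)=\Kawt(K_n)=n$.
\end{introthm}

So Levine's theorem has no analogue for negative amphichiral knots, in either category. What can be said instead is that the Alexander polynomial controls the number of copies of $V$.

\begin{introthm}\label{thm:upper}
Let $K$ be a negative amphichiral knot with $\deg\Delta_K=2g$. Then at least one of the following holds:
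\begin{enumerate}
\item[(i)] $K$ is topologically concordant to a strongly negative amphichiral knot,
\item[(ii)] $\Delta_K$ has a repeated nonconstant factor, and $\Kawt(K)\le g-2$.
\end{enumerate}
\end{introthm}

The two theorems match exactly.

\begin{introcor}\label{cor:optimal}
For every $g\ge1$, the maximum of $\Kawt(K)$ over all negative amphichiral knots with $\deg\Delta_K=2g$ is $\max\{1,g-2\}$.
\end{introcor}

\subsection{Concordance to strongly negative amphichiral knots}
Question~3 of \cite{DLS26} asks whether every negative amphichiral knot is concordant to a strongly negative amphichiral one. That paper gives a positive answer under a hypothesis on the JSJ decomposition. Theorem~\ref{thm:upper} gives a positive answer in the topological category when $\Delta_K$ is square-free or has degree at most $4$. In general the answer is negative, and it is so already in degree $6$.

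\begin{introcor}\label{cor:snack}
\begin{enumerate}
\item There is a negative amphichiral knot with Alexander polynomial of degree $6$ which is smoothly slice in $V$, but is not topologically concordant to any strongly negative amphichiral knot.
\item In the smooth or the topological concordance group, the subgroup of negative amphichiral knots modulo the subgroup of strongly negative amphichiral knots is isomorphic to $\Z_2^\infty$.
\end{enumerate}
\end{introcor}

Our methods do not see the difference between the smooth and topological categories, and we leave the following open.

\begin{question}
Is the smooth invariant $\Kaw$ bounded on negative amphichiral knots with Alexander polynomial of a fixed degree? In particular, is it bounded on those with $\Delta_K=1$?
\end{question}

\subsection{Remarks on the method and on earlier work}
The knot $K_n$ is a modification of a connected sum that contains $n$ strongly negative amphichiral knots $J_1,\dots,J_n$. The main observation is that killing the longitude of $J_j$ in a slice disk exterior, even in a nilpotent-by-cyclic quotient of its group, uses up one dimension of $H_1(X;\Z_2)$. If $X$ is too small, some longitude survives. The modification converts a surviving longitude into a nonzero signature invariant.

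The knots come from Hartley's satellite construction \cite{Har80}, and are of the same general type as the candidates in \cite[Section~6]{DLS26}. The signature obstruction is due to Cochran, Orr and Teichner \cite{COT03}. The use of the Cheeger--Gromov bound goes back to Cochran and Teichner \cite{CT07}, and that of unlocalized Blanchfield forms to Leidy \cite{Lei06} and Cochran, Harvey and Leidy \cite{CHL09}. Lemma~\ref{lem:separate} is a variation on the primary decomposition of \cite{CHL11}. The knots $J_j$, and the study of $\Delta(t^c)$ in rational concordance, appear in Cha's memoir \cite{Cha07}. The role of the longitude in higher-order Alexander modules of knot groups was noted by Cochran \cite{Coc04}. Theorem~\ref{thm:upper} combines the JSJ analysis of \cite{DLS26} with a theorem of Cochran, Friedl and Teichner \cite{CFT09}.

In related directions, Lidman and Piccirillo \cite{LP25} built a rational homology sphere in which the figure-eight knot is not smoothly slice, and Brod \cite{Bro26} found strongly negative amphichiral knots that are not H-slice in any $\#^n\mathbb{CP}^2$. We are not aware of an earlier knot with $1<\Kaw(K)<\infty$.

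\subsection*{Notations}
\begin{itemize}
\item Knots are oriented. The mirror of $K$ is $\overline K$, and its reverse is $-K$. A knot is \emph{positive amphichiral} if it is isotopic to $\overline K$.
\item $E_K$ is the exterior and $M_K$ is the zero surgery of $K$.
\item $\cA(K)=H_1(E_K;\Q[t^{\pm1}])$ is the rational Alexander module, and $\Bl_K$ is its nonsingular Blanchfield form, with values in $\Q(t)/\Q[t^{\pm1}]$.
\item The commutator subgroup of a group $\pi$ is $\pi'$. Modules are left modules.
\item Results of \cite{DLS26} are numbered as in the arXiv version.
\end{itemize}

\subsection*{Organization}
Section~\ref{sec:2} collects facts on infection, slice disk exteriors and $\rho$-invariants. Section~\ref{sec:3} describes negative amphichiral knots in terms of symmetric patterns. We prove Theorem~\ref{thm:lower} in Section~\ref{sec:4}, and Theorem~\ref{thm:upper} and the corollaries in Section~\ref{sec:5}.

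\section{Preliminaries}\label{sec:2}

This section recalls the results that we quote, and proves two lemmas on slice disk exteriors in rational balls.

\subsection{Infection}
A \emph{pattern} $(R,\xi)$ is a knot $R$ together with an oriented unlink $\xi=\xi_1\cup\dots\cup\xi_k$ in its exterior. Given knots $J_i$, replace a tubular neighborhood of each $\xi_i$ by $E_{J_i}$, interchanging meridians and longitudes. The result is again $S^3$, and $R$ becomes the \emph{infected knot} $R(\xi_i;J_i)$. This is the splice $(J_1,\dots,J_k)\bowtie(R\cup\xi)$ of \cite{DLS26}. It can be carried out one component at a time. With $w_i=\lk(R,\xi_i)$, we have
\begin{equation}\label{eq:alex}
\Delta_{R(\xi_i;J_i)}(t)\doteq\Delta_R(t)\prod_i\Delta_{J_i}(t^{w_i}).
\end{equation}
If each $J_i$ is concordant to $J_i'$ in a closed $4$-manifold $Z_i$, then $R(\xi_i;J_i)$ is concordant to $R(\xi_i;J_i')$ in $\#_iZ_i$ \cite[Lemma~4.4(1)]{DLS26}. The proof applies to locally flat concordances too, since these have normal bundles \cite[Section~9.3]{FQ90}. So in both categories
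\begin{equation}\label{eq:subadd}
\Kaw(R(\xi_i;J_i))\le\Kaw(R)+\sum_i\Kaw(J_i).
\end{equation}
Collapsing each $E_{J_i}$ back to a solid torus gives a degree one map $M_{R(\xi_i;J_i)}\to M_R$. On fundamental groups it is the quotient by the normal closure of the subgroups $\pi_1(E_{J_i})'$.

\begin{thm}[{\cite[Theorem~11.7B]{FQ90}}]\label{thm:freedman}
A knot with Alexander polynomial $1$ bounds a locally flat disk in $B^4$ whose exterior has fundamental group $\Z$.
\end{thm}

\begin{thm}[{\cite[Theorem~1.5]{CFT09}}]\label{thm:CFT}
Let $(R,\xi)$ be a pattern. Suppose that $R$ bounds a locally flat disk in $B^4$, and that every $\xi_i$ is null-homotopic in the exterior of this disk. Then $R(\xi_i;J_i)$ is topologically slice for all knots $J_i$.
\end{thm}

The theorem in \cite{CFT09} concerns infection by a string link whose Milnor invariants vanish up to a certain length. We have stated the case of a split union of knots, for which they all vanish.

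\subsection{Slice disk exteriors}\label{sec:exterior}
Suppose that a knot $K$ bounds a locally flat disk in a rational homology ball $X$, with exterior $W$. Put
\[
M=\partial W=M_K,\qquad \pi=\pi_1(W),\qquad d=\dim H_1(X;\Z_2).
\]
A meridian $\mu$ of $K$ gives a rational homology equivalence $S^1\to W$. Choose a generator $a$ of $H_1(W)/\mathrm{torsion}\cong\Z$ so that $\mu$ maps to $a^c$ with $c\ge1$, and write $t=a^c$. Let $\widetilde W$ be the corresponding infinite cyclic cover.

A group $\Gamma$ is \emph{PTFA} if it has a finite normal series with torsion-free abelian quotients. Then $\Q\Gamma$ is an Ore domain, with skew field of fractions $\cK$. If $\phi\colon\pi\to\Gamma$ has $\phi(\mu)\neq1$, then
\begin{equation}\label{eq:acyclic}
H_*(W;\cK)=0\quad\text{and}\quad H_*(M;\cK)=0,
\end{equation}
by \cite[Proposition~2.10]{COT03} applied to $(W,\mu)$, and by duality. In particular $H_*(\widetilde W;\Q)$ is finite-dimensional. The number $d$ enters our argument only through the next lemma.

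\begin{lem}\label{lem:H2}
Let $\zeta$ be a root of unity whose order is a power of $2$, possibly $1$. In every quotient module of $H_2(\widetilde W;\CC)$, the $\zeta$-eigenspace of $a$ has dimension at most $d$.
\end{lem}

\begin{proof}
The dimension of this eigenspace equals that of the cokernel of $a-\zeta$, so it does not increase on passing to a quotient. Let $\CC_\zeta$ be the local system on which $a$ acts by $\zeta$. By the exact sequence
\[
H_3(W;\CC_\zeta)\longrightarrow H_2(\widetilde W;\CC)\xrightarrow{\ a-\zeta\ }H_2(\widetilde W;\CC),
\]
it suffices to bound $\dim H_3(W;\CC_\zeta)$. This homology is computed by a finite free complex over $\Z[\zeta]$, whose reduction modulo the prime over $2$ computes $H_*(W;\Z_2)$. Ranks of matrices do not increase under reduction. Hence
\[
\dim H_3(W;\CC_\zeta)\le\dim H_3(W;\Z_2)=\dim H^1(W,M;\Z_2).
\]
The last number is $d$, because $H_1(W,M)=H_1(W)/\langle\mu\rangle=H_1(X)$.
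\end{proof}

Now let $\phi\colon\pi\to\Gamma$ be as in \eqref{eq:acyclic}. Let $\cR$ be either $\Q\Gamma$, or its Ore localization at $\Q N-\{0\}$ for a normal subgroup $N\subset\Gamma$. We write $v\mapsto\bar v$ for the involution of $\cR$ that inverts group elements. The next lemma is a form of the duality used in \cite[Section~6]{CHL09}.

\begin{lem}\label{lem:bl}
Let $E_J\subset M$ be a knot exterior. Suppose that $\phi(\pi_1(E_J))$ is infinite cyclic, generated by the image $g$ of the meridian of $J$. If $x,y\in\cA(J)$ and $u,v\in\cR$ satisfy $ux=vy=0$ in $H_1(W;\cR)$, then
\[
u\cdot\Bl_J(x,y)(g)\cdot\bar v\in\cR.
\]
The same holds for $E_J\subset M^0$, if $M$ is obtained from $M^0$ by infections and $\phi$ is trivial on each of the knot exteriors inserted. In this case we identify $H_1(M^0;\cR)$ with $H_1(M;\cR)$ by the collapsing map.
\end{lem}

\begin{proof}
By \eqref{eq:acyclic}, duality and the Bockstein map identify $H_1(M;\cR)$ with $H^1(M;\cK/\cR)$. Evaluation gives the Blanchfield form $\Bl_M$, with values in $\cK/\cR$, and $\Bl_M(ux,vy)=u\Bl_M(x,y)\bar v$. A class that vanishes in $H_1(W;\cR)$ is the boundary of an element of $H_2(W,M;\cR)\cong H^1(W;\cK/\cR)$. Its dual cohomology class therefore extends over $W$, and pairs trivially with every class that vanishes in $W$. Thus $u\Bl_M(x,y)\bar v=0$.

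Geometrically, $\Bl_M(x,y)$ is the equivariant intersection number of $y$ with a $2$-chain over $\cK$ bounded by $x$. This chain can be chosen inside $E_J$, with coefficients in $\Q(g)$. So $\Bl_M(x,y)=\pm\Bl_J(x,y)(g)$, which proves the first statement.

In the second situation, the collapsing map $M\to M^0$ is an isomorphism on homology with coefficients in $\cR$, by the Mayer--Vietoris sequence. As it has degree one, it identifies $\Bl_M$ with $\Bl_{M^0}$, and we can compute in $M^0$.
\end{proof}

\subsection{Cheeger--Gromov invariants}
Let $\rho(M,\phi)\in\R$ be the von Neumann $\rho$-invariant of a closed oriented $3$-manifold $M$ and a homomorphism $\phi$ defined on $\pi_1(M)$. Let $\rho_0(J)$ be the average of the Levine--Tristram signature function of $J$. It is additive, changes sign under mirroring, and equals $4/3$ for the left-handed trefoil.

\begin{thm}\label{thm:rho}
\begin{enumerate}
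\item \cite[Theorem~4.2]{COT03} In the setting of Section~\ref{sec:exterior}, if $\phi\colon\pi_1(M)\to\Gamma$ extends over $\pi$ and $\Gamma$ is PTFA, then $\rho(M,\phi)=0$.
\item \cite{CG85} For each $M$ there is a constant $C$ such that $|\rho(M,\phi)|\le C$ for all $\phi$.
\item \cite[Lemma~2.3]{CHL09} Let $K=R(\xi_i;J_i)$. Let $\phi$ map $\pi_1(M_K)$ to a PTFA group, with abelian image on each $\pi_1(E_{J_i})$, and let $\phi_R$ be the induced map on $\pi_1(M_R)$. Then
\[
\rho(M_K,\phi)=\rho(M_R,\phi_R)+\sum_{\phi_R(\xi_i)\ne1}\rho_0(J_i).
\]
\end{enumerate}
\end{thm}

\section{Symmetric patterns}\label{sec:3}

In this section we restate the part of the JSJ analysis of \cite{DLS26} that we need, and examine the two kinds of pattern that it produces.

\begin{defn}
A pattern $(R,\xi)$ is \emph{symmetric} if it is equipped with an orientation-reversing involution $\sigma$ of $S^3$ that reverses $R$ and maps each $\xi_i$ to itself. The fixed set of $\sigma$ is either two points or a $2$-sphere. We say that the pattern is of \emph{point type} or of \emph{mirror type}, respectively.
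\end{defn}

\begin{prop}[\cite{Har80,DLS26}]\label{prop:structure}
\begin{enumerate}
\item Let $(R,\xi)$ be symmetric. Let $J_i$ be negative amphichiral when $\sigma$ preserves the orientation of $\xi_i$, and positive amphichiral otherwise. Then $R(\xi_i;J_i)$ is negative amphichiral.
\item Every nontrivial negative amphichiral knot $K$ has the form in \textup{(1)}, with $\xi$ possibly empty, and with each $E_{J_i}$ having fewer JSJ pieces than $E_K$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) On each gluing torus, $\sigma$ and the amphichiral map of $J_i$ act in the same way on homology. They are therefore isotopic there, and can be glued.

(2) Isotope the amphichiral map to preserve the JSJ decomposition, and pass to an odd power that is reduced in the sense of \cite[Definition~3.3]{DLS26}. Cut $E_K$ along the invariant JSJ tori that bound the piece containing $\partial E_K$. This gives knot exteriors $E_{J_i}$ and the exterior of a link $R\cup\xi$, in which only one JSJ piece is invariant. The components of the link of that piece, other than the one coming from $K$, form an unlink, and so does $\xi$ \cite[Lemma~2.16]{DLS26}. By \cite[Lemma~3.5]{DLS26}, $R\cup\xi$ admits an orientation-reversing involution that acts on its oriented components as the amphichiral map does. The symmetry types of the $J_i$ are given by \cite[Lemma~3.6]{DLS26}.
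\end{proof}

\subsection{Patterns of point type}
Here both fixed points lie on $R$, so $\sigma$ acts freely on $E_R$ and preserves the orientation of each $\xi_i$. For example, an unknot with any number of meridians is a pattern of point type.

\begin{lem}\label{lem:point}
Let $(R,\xi)$ be of point type.
\begin{enumerate}
\item Each $\lk(R,\xi_i)$ is odd.
\item If each $J_i$ is strongly negative amphichiral, then $R(\xi_i;J_i)$ is smoothly concordant to a strongly negative amphichiral knot.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\mu$ be an invariant meridian of $R$, chosen near a fixed point. Half of $\xi_i$, half of $\mu$, an arc joining their initial points, and the image of that arc under $\sigma$ form a cycle $z$ with $z+\sigma z=\xi_i-\mu$. Since $\sigma$ acts trivially on $H_1(E_R)$, we get $\lk(R,\xi_i)=1+2\lk(R,z)$.

(2) If the involution of $J_i$ fixes a sphere, then $J_i$ is slice and we replace it by the unknot. So we may assume that each involution has two fixed points, and is free on $E_{J_i}$. On each gluing torus we then have two free orientation-reversing involutions with the same action on homology. They are conjugate by a diffeomorphism isotopic to the identity \cite{Har80}. Hence the involutions glue, as in the proof of \cite[Lemma~5.2]{DLS26}.
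\end{proof}

\subsection{Patterns of mirror type}\label{sec:mirror}
Now let $\sigma$ be the reflection in a sphere $S$, which bounds balls $B_+$ and $B_-$. The components of $\xi$ whose orientation is preserved lie in $S$, and we call them $\eta_i$. The others cross $S$ twice, and we call them $L_k$. The knot $R$ crosses $S$ at two points $p$ and $q$. Thus $R=G\#-\overline G$, where $G$ is obtained by closing the arc $R\cap B_+$.

\begin{lem}[{\cite[Lemmas~4.4(2) and 4.6]{DLS26}}]\label{lem:mirror-slice}
The knot $R(L_k;P_k)$ is smoothly slice for all knots $P_k$.
\end{lem}

Call $\eta_i$ \emph{essential} if it separates $p$ from $q$ in $S$. The essential curves are parallel meridians of $R$. We orient them as such, and number them $\eta_1,\dots,\eta_n$ from $p$ to $q$. They cut $S$ into regions $S_0,\dots,S_n$. Every other $\eta_i$ bounds a disk in $S$ that misses $R$ and the essential curves. Since $\lk(L_k,\eta_i)=0$, both points of $L_k\cap S$ lie in the same region.

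Given knots $J_1,\dots,J_n$, infection along the essential curves alone produces
\[
K^0=G\#-\overline G\#J_1\#\cdots\#J_n.
\]
We need to locate the curves $L_k$ in $\pi_1(E_{K^0})$. Take a thin collar $S\times[-1,1]$, and let $E_+\cong E_G$ and $E_-\cong E_{\overline G}$ be the parts of $E_R$ above and below it. Let $F$ be the rectangle $[0,n+1]\times[-1,1]$ with small holes around the points $(1,0),\dots,(n,0)$. Then
\[
E_{K^0}=E_+\cup(S^1\times F)\cup E_-\cup E_{J_1}\cup\dots\cup E_{J_n}.
\]
Here the $S^1$ factor is a meridian $\mu$, the pieces $E_\pm$ are attached along the top and bottom edges, and $E_{J_j}$ is attached along the $j$th hole.

Identify $F$ with $\{1\}\times F$ and take $(\frac12,1)$ as the base point. For $0\le j\le n$, let $e_j$ be the path that runs along the top edge to $(j+\frac12,1)$, goes straight down to the bottom edge, and returns along it to $(\frac12,-1)$. We base loops in $E_-$ using $e_0$, and set
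\[
\ell_j=e_je_0^{-1}.
\]
For $\gamma\in\pi_1(E_+)$, let $\gamma^\sigma\in\pi_1(E_-)$ be its reflection. Note that $\mu^\sigma=\mu$.

\begin{lem}\label{lem:loops}
\begin{enumerate}
\item We have $\ell_0=1$, and each $\ell_j$ commutes with $\mu$. The loop $\ell_j\ell_{j-1}^{-1}$ is conjugate to a longitude of $J_j$, up to inversion.
\item The loop $\ell_n$ is trivial in the quotient of $\pi_1(M_{K^0})$ by the normal closure of $\pi_1(E_+)'$ and $\pi_1(E_-)'$.
\item Suppose that $L_k$ meets $S$ in $S_j$. Let $\gamma\in\pi_1(E_+)$ be obtained by closing the arc $L_k\cap E_+$ in the part of $\partial E_+$ lying over $S_j$. Then $L_k$, suitably oriented, is freely homotopic in $E_{K^0}$ to
\[
\gamma\,\ell_j\,(\gamma^\sigma)^{-1}\ell_j^{-1}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The loops $\ell_j$ lie in the factor $F$ of $S^1\times F$, and $\ell_j\ell_{j-1}^{-1}=e_je_{j-1}^{-1}$ encircles the $j$th hole. This gives (1).

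The longitude of $K^0$ is obtained from the outer boundary of $F$ by inserting the longitudes of $E_+$ and $E_-$, which lie in the commutator subgroups. The outer boundary of $F$ is homotopic to $\ell_n$, so (2) follows.

For (3), use a symmetric homotopy to slide both vertical segments of $L_k$, within $S_j\times[-1,1]$, onto the vertical segment of $e_j$. The resulting loop traverses $\gamma$, descends along $e_j$, traverses the reflection of $\gamma$ backwards, and returns along $e_j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:4}

We first construct $K_n$. We then assume that it is slice in a rational ball with $d<n$, and build PTFA quotients $\Gamma_0,\dots,\Gamma_4$ of the group of the disk exterior. In $\Gamma_2$ one of the loops $\ell_j$ survives. In $\Gamma_3$ one of the curves $L_k$ survives. The last quotient has a nonzero $\rho$-invariant, which is a contradiction.

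\subsection{The knots $K_n$}\label{sec:knots}
Fix $n\ge1$ and distinct primes $m_1,\dots,m_n$. Let $J_j$ be the genus one two-bridge knot with Seifert matrix $\left(\begin{smallmatrix}m_j&1\\0&-m_j\end{smallmatrix}\right)$. It is strongly negative amphichiral \cite{Cha07}, and its Alexander polynomial is
\[
\Delta_j(t)=m_j^2t^2-(2m_j^2+1)t+m_j^2.
\]
Let $G$ be the figure-eight knot, so $\Delta_G=t^2-3t+1$. These $n+1$ polynomials are irreducible and pairwise coprime. Choose $\gamma\in\pi_1(E_G)'$ representing a generator of $\cA(G)$.

\smallskip
\noindent\textbf{The pattern.} Take $R=G\#-\overline G$ in symmetric position, with $n$ essential curves $\eta_1,\dots,\eta_n$. For $0\le k\le n-1$, take a small boundary-parallel arc in $B_+$ next to $S_k$. The doubles of these arcs form an unlink together with the $\eta_j$.

Pushing a finger of one of the arcs across $R\cap B_+$ multiplies its class in $\pi_1(E_+)$ by a conjugate of $\mu^{\pm1}$, which we are free to choose. It does not change the isotopy class of the arcs in $B_+$. Since conjugates of $\mu$ generate $\pi_1(E_+)$, we can make every arc represent $\gamma$. Let $L_0,\dots,L_{n-1}$ be the doubles of the resulting arcs. We have obtained a pattern of mirror type in which
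\begin{equation}\label{eq:Lk}
L_k\simeq\gamma\,\ell_k\,(\gamma^\sigma)^{-1}\ell_k^{-1}\qquad(0\le k\le n-1).
\end{equation}

\smallskip
\noindent\textbf{The companions.} The knot $9_{46}$ has a genus one Seifert surface whose two bands are encircled by the components of an unlink $\alpha\cup\beta$; see \cite{CHL09}. These curves generate $\cA(9_{46})$, and can be labeled so that $t\alpha=2\alpha$ and $t\beta=\frac12\beta$. By nonsingularity, $\Bl(\alpha,\beta)$ is a nonzero rational multiple of $1/(t-2)$. For a knot $Q$, put
\[
T=9_{46}(\alpha,\beta;Q,\overline Q),\qquad P(Q)=T\#\overline T.
\]
The knot $P(Q)$ is positive amphichiral. It is obtained from $9_{46}\#\overline{9_{46}}$ by infection along four null-homologous curves $\alpha,\beta,\overline\alpha,\overline\beta$, so it has the same Blanchfield form. Mirroring inverts the meridian. We therefore have two kinds of curve:
\begin{itemize}
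\item the \emph{positive curves} $\alpha$ and $\overline\beta$ have eigenvalue $2$ in $\cA(P(Q))$ and are infected by $Q$,
\item the \emph{negative curves} $\beta$ and $\overline\alpha$ have eigenvalue $\frac12$ and are infected by $\overline Q$.
\end{itemize}
Inside $E_{P(Q)}$, each of these curves is understood as the meridian of the knot inserted along it.

Let $K^*$ be the knot obtained from $R$ by infecting each $\eta_j$ by $J_j$ and each $L_k$ by $9_{46}\#\overline{9_{46}}$. Let $C$ be the constant of Theorem~\ref{thm:rho}(2) for $M_{K^*}$, and fix an integer $\kappa>C$. Let $Q_k$ be the connected sum of $3^k\kappa$ left-handed trefoils, and let $P_k=P(Q_k)$. We define
\[
K_n=R(\eta_j,L_k;J_j,P_k).
\]
Equivalently, $K_n$ is obtained from $K^*$ by infection along the $4n$ positive and negative curves.

\begin{prop}\label{prop:easy}
The knot $K_n$ is negative amphichiral, is smoothly slice in $\natural^nV$, and has $\deg\Delta_{K_n}=2n+4$.
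\end{prop}

\begin{proof}
The first claim is Proposition~\ref{prop:structure}(1). The knot $R(L_k;P_k)$ is slice by Lemma~\ref{lem:mirror-slice}, and $\Kaw(J_j)\le1$ by \cite{Kaw09,Lev23}. So \eqref{eq:subadd} gives the second claim. Each $L_k$ has linking number zero with $R$, so $\Delta_{K_n}\doteq\Delta_G^2\Delta_1\cdots\Delta_n$ by \eqref{eq:alex}.
\end{proof}

The primes $m_j$ were chosen for the following reason.

\begin{lem}\label{lem:roots}
Let $c\ge1$, let $2^i$ be the largest power of $2$ dividing $c$, and let $\zeta$ be a primitive $2^i$-th root of unity. If $f\in\Q[a]$ divides $\Delta_j(a^c)$, then the set of roots of $f$ is invariant under $r\mapsto\zeta/r$.
\end{lem}

\begin{proof}
Write $m=m_j$. We have $\Delta_j(s^2)=(ms^2-s-m)(ms^2+s-m)$. Let $\varphi$ be a root of the first factor. Then $\varphi^2$ is a root of $\Delta_j$, and $\Q(\varphi)=\Q(\varphi^2)$ is a quadratic field. The Newton polygon of $ms^2-s-m$ at the prime $m$ has slopes $\pm1$. So this field has a discrete valuation, with value group $\Z$, under which $\varphi$ has value $1$. Hence $a^b\pm\varphi$ is irreducible over $\Q(\varphi)$ for all $b\ge1$, and $a^c-\varphi^2$ is irreducible for odd $c$.

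If $c$ is odd, it follows that $\Delta_j(a^c)$ is irreducible over $\Q$. Its roots are invariant under inversion, and $\zeta=1$.

If $c=2b$, it follows that the irreducible factors of $\Delta_j(a^c)$ are $ma^{2b}\pm a^b-m$. Here $\zeta^b=-1$, so $(\zeta/r)^b=-1/r^b$. The two roots of $ms^2\pm s-m$ have product $-1$. Thus $r\mapsto\zeta/r$ preserves the roots of each factor.
\end{proof}

\subsection{A longitude survives}
For the rest of this section, suppose that $K_n$ bounds a locally flat disk in a rational ball $X$ with $d<n$. We use the notation of Section~\ref{sec:exterior}. Let $M^0=M_{K^0}$, so that $M$ is obtained from $M^0$ by infection along the curves $L_k$. We regard the groups of subspaces of $M$ as mapping to $\pi$, up to conjugacy.

For a finite-dimensional $\Q[a^{\pm1}]$-module $A$, let $\widehat A$ be its quotient by the submodule of elements killed by a power of $\Delta_G(t)$. Then $\Delta_G(t)$ acts invertibly on $\widehat A$. Let $N_0=\pi_1(\widetilde W)$ and define
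\begin{align*}
A_1&=H_1(N_0;\Q), & N_1&=\ker(N_0\to\widehat A_1),\\
A_2&=(N_1/[N_0,N_1])\otimes\Q, & N_2&=\ker(N_1\to\widehat A_2).
\end{align*}
The group $\pi/N_0=\langle a\rangle$ acts on $A_1$ and $A_2$ by conjugation. The group $N_0/N_1$ is torsion-free abelian and spans $\widehat A_1$, so its second rational homology is $\Lambda^2\widehat A_1$. The five-term exact sequence \cite{Sta65} thus gives an exact sequence of $\Q[a^{\pm1}]$-modules
\begin{equation}\label{eq:five}
H_2(N_0;\Q)\longrightarrow\Lambda^2\widehat A_1\longrightarrow A_2\longrightarrow A_1.
\end{equation}
Up to sign, the middle map sends $x\wedge y$ to $[x,y]$ for $x,y\in N_0$. The sequence shows that $A_2$ is finite-dimensional, so the definition of $N_2$ makes sense. The subgroups $N_i$ are normal in $\pi$, and the quotients $\Gamma_i=\pi/N_i$ are PTFA.

\begin{lem}\label{lem:dies}
For $i=0,1,2$, each $\pi_1(E_{P_k})$ maps into $N_i$. The induced homomorphism $\pi_1(M^0)\to\Gamma_i$ is trivial on $\pi_1(E_\pm)'$.
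\end{lem}

\begin{proof}
For $i=0$ this holds because $\Gamma_0$ is abelian and the $L_k$ are null-homologous. Assume it for some $i<2$. Then each $\pi_1(E_{P_k})$ has abelian image in $\Gamma_{i+1}$, so $\pi_1(M)\to\Gamma_{i+1}$ factors through $\pi_1(M^0)$.

The group $\pi_1(E_\pm)'$ maps into $N_i/N_{i+1}\subset\widehat A_{i+1}$. This gives a $t$-equivariant map from the Alexander module of $E_\pm$ to $\widehat A_{i+1}$. It is zero, since $\Delta_G(t)$ kills the source and is invertible on the target. In particular $\gamma$ and $\gamma^\sigma$ are trivial in $\Gamma_{i+1}$, and so is $L_k$ by \eqref{eq:Lk}. The meridian of $P_k$ maps to $L_k$ and normally generates $\pi_1(E_{P_k})$. This completes the induction.
\end{proof}

We may therefore view $\mu$ and the $\ell_j$ as elements of $\Gamma_2$.

\begin{lem}\label{lem:longitude}
There is an index $j$ with $1\le j\le n-1$ such that $\ell_j\ne1$ in $\Gamma_2$.
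\end{lem}

\begin{proof}
Suppose not. We have $\ell_0=1$, and $\ell_n=1$ in $\Gamma_2$ by Lemmas~\ref{lem:loops}(2) and~\ref{lem:dies}. So by Lemma~\ref{lem:loops}(1), the longitude of every $J_j$ lies in $N_2$.

This longitude is a commutator $[x_j,y_j]$ of loops on a genus one Seifert surface in $E_{J_j}\subset M$, and $x_j,y_j$ form a $\Q$-basis of $\cA(J_j)$. Put
\[
\omega_j=x_j\wedge y_j\in\Lambda^2\widehat A_1.
\]
Since $t$ acts on $\cA(J_j)$ with determinant $1$, it fixes $\omega_j$. As $\Delta_G(1)\neq0$, the $t$-fixed elements of $A_2$ inject into $\widehat A_2$. So the image of $\omega_j$ is zero already in $A_2$. By \eqref{eq:five}, every $\omega_j$ lies in the image $I$ of $H_2(N_0;\Q)$. By Hopf's theorem, $I$ is a quotient of $H_2(\widetilde W;\Q)$. We will find $n$ independent $\zeta$-eigenvectors in $I\otimes\CC$, where $\zeta$ is as in Lemma~\ref{lem:roots}.

First, the map $\cA(J_j)\to A_1$ is not zero. Otherwise Lemma~\ref{lem:bl}, applied to $\Gamma_0$ and a generator of $\cA(J_j)$, would make $\Delta_j(a^c)$ a unit of $\Q[a^{\pm1}]$. Since $\cA(J_j)$ is a simple module and $\Delta_j$ is prime to $\Delta_G$, it embeds in $\widehat A_1$. Let $U_j\subset\widehat A_1$ be the $\Q[a^{\pm1}]$-submodule that it generates. Then $U_j\cong\Q[a^{\pm1}]/(f_j)$ for a nonconstant divisor $f_j$ of $\Delta_j(a^c)$. The polynomials $\Delta_j(a^c)$ are pairwise coprime, so the sum of the $U_j$ is direct. Hence so is the sum of the subspaces $\Lambda^2U_j$.

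Fix $j$, and let $\theta^{\pm1}$ be the roots of $\Delta_j$. The roots $r$ of $f_j$ are simple, so $U_j\otimes\CC$ has a basis of eigenvectors $v_r$ of $a$. We scale them so that a generator of $\cA(J_j)$ is $\sum_rv_r$. Then $\cA(J_j)\otimes\CC$ is spanned by $\sum_{r^c=\theta}v_r$ and $\sum_{r^c=\theta^{-1}}v_r$. So $\omega_j$ is a nonzero multiple of
\[
\sum_{r^c=\theta,\ (r')^c=\theta^{-1}}v_r\wedge v_{r'}.
\]
The terms of this sum are linearly independent, and $v_r\wedge v_{r'}$ has eigenvalue $rr'$. By Lemma~\ref{lem:roots}, some term has $rr'=\zeta$. Thus the component of $\omega_j$ in the $\zeta$-eigenspace is nonzero. It is obtained from $\omega_j$ by applying a polynomial in $a$, so it lies in $I\otimes\CC$.

These $n$ components lie in the independent subspaces $\Lambda^2U_j\otimes\CC$. Lemma~\ref{lem:H2} now gives $n\le d$, contrary to our assumption.
\end{proof}

\subsection{A curve $L_k$ survives}
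Define
\[
N_3=\ker\big(N_2\to H_1(N_2;\Q)\big),\qquad \Gamma_3=\pi/N_3,\qquad \cB=N_2/N_3.
\]
The torsion-free abelian group $\cB$ embeds in $H_1(N_2;\Q)=H_1(W;\Q\Gamma_2)$, and conjugation corresponds to the module action. By Lemma~\ref{lem:dies}, each $\pi_1(E_{P_k})$ maps into $\cB$. Let $z_k\in\cB$ be the image of the meridian of $P_k$, based so that it collapses to the loop in \eqref{eq:Lk}.

\begin{lem}\label{lem:curve}
For some $k$, the element $z_k$ is not conjugate to $z_k^{-1}$ in $\Gamma_3$. In particular $z_k\neq1$.
\end{lem}

\begin{proof}
Let $N=N_0/N_2\subset\Gamma_2$, and let $\cR$ be the localization of $\Q\Gamma_2$ at $\Q N-\{0\}$. It is a skew Laurent polynomial ring in $a$ over the skew field of fractions of $\Q N$.

By Lemma~\ref{lem:dies}, the second part of Lemma~\ref{lem:bl} applies to $E_\pm\subset M^0$, with $g=\mu$. Let $x$ and $x^\sigma$ be the classes of $\gamma$ and $\gamma^\sigma$ in $H_1(W;\cR)$. Both are killed by $\Delta_G(\mu)$. By \eqref{eq:Lk}, the class of $z_k$ in $H_1(W;\cR)$ is
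\[
y_k=x-\ell_kx^\sigma.
\]
It is also killed by $\Delta_G(\mu)$, because $\ell_k$ commutes with $\mu$.

We claim that $x^\sigma\ne0$. The Blanchfield self-pairing of $\gamma^\sigma$ is $f(t)/\Delta_G(t)$, with $f$ prime to $\Delta_G$. If $x^\sigma$ were zero, Lemma~\ref{lem:bl} would give $f(\mu)/\Delta_G(\mu)\in\cR$, and hence $1/\Delta_G(\mu)\in\cR$. This is impossible, as $\Delta_G(\mu)$ has degree $2c>0$ in $a$.

Take $j$ as in Lemma~\ref{lem:longitude}. Since $\ell_j$ is a nontrivial element of $N$, the element $\ell_j-1$ is a unit of $\cR$. So
\[
y_0-y_j=(\ell_j-1)x^\sigma\ne0.
\]
Choose $k\in\{0,j\}$ with $y=y_k\neq0$. It remains to show that no $g\in\Gamma_2$ has $gy=-y$.

If $g\in N$, this is clear, since $g+1$ is a unit of $\cR$. Otherwise suppose that $gy=-y$. After inverting $g$ if necessary, it maps to $a^i$ with $i>0$. Put $s=\mu^{2i}$. Then $s=g_1g^{2c}$ with $g_1\in N$, so
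\[
sy=g_1y,\qquad s^2y=g_2y,\qquad\text{where } g_2=sg_1s^{-1}g_1\in N.
\]
On the other hand, $\Delta_G(\mu)y=0$ implies $(s^2-\tau s+1)y=0$, where the integer $\tau>2$ is the sum of the $2i$-th powers of the roots of $\Delta_G$. Hence $(g_2-\tau g_1+1)y=0$. This element of $\Q N$ has augmentation $2-\tau\neq0$, so it is a unit of $\cR$. Then $y=0$, a contradiction.
\end{proof}

\subsection{The $\rho$-invariant}
Fix an index $k_0$ as in Lemma~\ref{lem:curve}, and write $z=z_{k_0}$. Let
\[
H=H_1(N_3;\Q)=H_1(W;\Q\Gamma_3).
\]
The module $\cA(P_{k_0})$ maps to $H$, with $t$ acting as $z$. Let $H^+\subset H$ be the submodule generated by the two positive curves of $P_{k_0}$, and let $H^-$ be generated by its two negative curves. Positive and negative curves contribute to the $\rho$-invariant with opposite signs, so we need a quotient of $H$ that retains only one kind.

\begin{lem}\label{lem:separate}
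For the curves $\alpha$ and $\beta$ of $P_{k_0}$, either $\alpha\notin H^-$ or $\beta\notin H^+$.
\end{lem}

\begin{proof}
Suppose that $\alpha\in H^-$ and $\beta\in H^+$. The translate of a negative curve by $g\in\Gamma_3$ is killed by $gzg^{-1}-\frac12$. All conjugates of $z$ lie in the abelian group $\cB$. Hence $\alpha$ is killed by a finite product $u=\prod_i(b_i-\frac12)$, where the $b_i$ are conjugates of $z$. Likewise $\beta$ is killed by a finite product $v=\prod_i(b_i'-2)$, where the $b_i'$ are conjugates of $z$.

By Lemma~\ref{lem:bl} with $\cR=\Q\Gamma_3$, we have $u(z-2)^{-1}\bar v\in\Q\Gamma_3$. So $u\bar v=(z-2)w$ for some $w\in\Q\Gamma_3$. Projecting onto the summand $\Q\cB$, we may take $w\in\Q\cB$.

None of the $b_i$ or $b_i'$ equals $z^{-1}$, and $\cB$ is torsion-free. So a generic linear functional on $\cB\otimes\R$ with value $1$ on $z$ takes the value $-1$ on none of them. Exponentiating gives a character $\chi\colon\cB\to\R_{>0}$ with $\chi(z)=2$ and $\chi(b_i),\chi(b_i')\neq\frac12$ for all $i$. Then $\chi(u\bar v)\neq0$, whereas $\chi((z-2)w)=0$. This is a contradiction.
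\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Proposition~\ref{prop:easy}, only (2) remains, and we derive a contradiction from the assumption $d<n$.

Let $N_4$ be the kernel of $N_3\to H/H^-$ if $\alpha\notin H^-$, and the kernel of $N_3\to H/H^+$ otherwise. Then $\Gamma_4=\pi/N_4$ is PTFA. Let $\phi\colon\pi_1(M)\to\Gamma_4$ be the induced map.

For $0\le k\le n-1$, let $\varepsilon_k$ be the number of positive curves of $P_k$ that are nontrivial in $\Gamma_4$, minus the number of such negative curves. Then $|\varepsilon_k|\le2$. By Lemma~\ref{lem:separate}, some curve of $P_{k_0}$ survives while both curves of the other kind die. So $\varepsilon_{k_0}\neq0$. Since $2(1+3+\dots+3^{k-1})<3^k$, the integer $\sum_k3^k\varepsilon_k$ is nonzero.

The group of each inserted copy of $E_{Q_k}$ or $E_{\overline Q_k}$ maps into $\pi_1(E_{P_k})'$, and hence into $N_3$. So it has abelian image in $\Gamma_4$. By parts (1) and (3) of Theorem~\ref{thm:rho},
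\[
0=\rho(M,\phi)=\rho(M_{K^*},\phi_{K^*})+\frac43\,\kappa\sum_{k=0}^{n-1}3^k\varepsilon_k.
\]
The first term on the right has absolute value at most $C$, and the second has absolute value greater than $C$. This contradiction proves (2). The last assertion of the theorem follows because $\dim H_1(\natural^rV;\Z_2)=r$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:upper} and the corollaries}\label{sec:5}

Write $\delta(K)=\frac12\deg\Delta_K$. The idea is that a pattern of mirror type costs no copy of $V$. If its knot $G$ has nontrivial Alexander polynomial, it uses up at least $2$ of $\delta(K)$. If not, it can be removed by a topological concordance.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
First note that a knot $J$ satisfying (i) or (ii) has
\begin{equation}\label{eq:weak}
\Kawt(J)\le\delta(J).
\end{equation}
This is clear in case (ii). In case (i) we have $\Kawt(J)\le1$ by \cite{Kaw09,Lev23}, and $\Kawt(J)=0$ when $\delta(J)=0$ by Theorem~\ref{thm:freedman}.

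The unknot satisfies (i). For a nontrivial knot $K$ we use induction on the number of JSJ pieces of $E_K$. Write $K$ as an infection of a symmetric pattern $(R,\xi)$, as in Proposition~\ref{prop:structure}(2). By induction, each negative amphichiral companion satisfies (i) or (ii).

\smallskip
\noindent\textbf{Case 1.} \emph{The pattern is of point type.}
\smallskip

Here $K=R(\xi_i;J_i)$, the knot $R$ is strongly negative amphichiral, and every $J_i$ is negative amphichiral. If every $J_i$ satisfies (i), then so does $K$, by Lemma~\ref{lem:point}(2).

Otherwise some $J_i$ satisfies (ii). All the linking numbers $\lk(R,\xi_i)$ are nonzero by Lemma~\ref{lem:point}(1). So \eqref{eq:alex} shows that $\Delta_K$ has a repeated factor. Together with \eqref{eq:subadd} and \eqref{eq:weak}, it also gives
\[
\Kawt(K)\le\delta(R)+\sum_i\delta(J_i)-2\le\delta(K)-2.
\]
Thus $K$ satisfies (ii).

\smallskip
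\noindent\textbf{Case 2.} \emph{The pattern is of mirror type.}
\smallskip

We use the notation of Section~\ref{sec:mirror}. Let $J_1,\dots,J_n$ be the companions along the essential curves, which are negative amphichiral, and put $J=J_1\#\cdots\#J_n$. Let $\xi'$ consist of the remaining curves, namely the $L_k$ and the inessential $\eta_i$. These have linking number zero with $R$, so
\[
\Delta_K\doteq\Delta_G^2\,\Delta_J.
\]

\noindent$\blacktriangleright$ \textbf{Case 2.a.} $\Delta_G\not\doteq1$.
\smallskip

The knot $R$ bounds the disk $(R\cap B_+)\times I$ in $B_+\times I\cong B^4$. In its exterior, $L_k$ bounds $(L_k\cap B_+)\times I$, and each inessential $\eta_i$ is null-homotopic. By Theorem~\ref{thm:CFT}, infection of $R$ along $\xi'$ alone gives a topologically slice knot. Applying \eqref{eq:subadd} to the infections along the essential curves, we get
\[
\Kawt(K)\le\sum_{j=1}^n\delta(J_j)=\delta(K)-2\delta(G)\le\delta(K)-2.
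\]
Since $\Delta_G^2$ divides $\Delta_K$, the knot $K$ satisfies (ii).

\smallskip
\noindent$\blacktriangleright$ \textbf{Case 2.b.} $\Delta_G\doteq1$.
\smallskip

We show that $K$ is topologically concordant to $J$. The knot $K\#-\overline J$ is obtained by infection along $\xi'$ from
\[
K^0\#-\overline J=G\#-\overline G\#J\#-\overline J.
\]
Build a slice disk for the latter from a slice disk for $J\#-\overline J$ and the disks of Theorem~\ref{thm:freedman} for $G$ and $-\overline G$. In its exterior, both $\pi_1(E_+)$ and $\pi_1(E_-)$ have image $\langle\mu\rangle$. So for every $\gamma\in\pi_1(E_+)$, the loops $\gamma$ and $\gamma^\sigma$ become the same power of $\mu$.

By parts (1) and (3) of Lemma~\ref{lem:loops}, each $L_k$ is then null-homotopic in the disk exterior. So is each inessential $\eta_i$. By Theorem~\ref{thm:CFT}, $K\#-\overline J$ is topologically slice.

Now $J$ is the infection of the unknot by $J_1,\dots,J_n$ along meridians, and this pattern is of point type. The argument of Case 1 shows that $J$ satisfies (i) or (ii). Since $K$ is topologically concordant to $J$ and $\Delta_K\doteq\Delta_J$, the same is true of $K$.
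\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
The upper bound follows from Theorem~\ref{thm:upper}, since (i) implies $\Kawt(K)\le1$. For $g\ge3$ it is attained by $K_{g-2}$. For $g=1$ and $g=2$ it is attained by the knots $J_1$ and $J_1\#J_2$ of Section~\ref{sec:knots}, which fail the Fox--Milnor condition.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:snack}]
(1) In the construction of $K_2$, the curve $\eta_2$ bounds the disk $S_2$, which meets $R$ once and misses the other curves. Hence
\[
K_2=K'\#J_2,\qquad\text{where } K'=R(\eta_1,L_0,L_1;J_1,P_0,P_1).
\]
As in Proposition~\ref{prop:easy}, the knot $K'$ is negative amphichiral, is smoothly slice in $V$, and has $\deg\Delta_{K'}=6$. Suppose that it were topologically concordant to a strongly negative amphichiral knot. By Lemma~\ref{lem:point}(2), the same would hold for $K_2$. Then $\Kawt(K_2)\le1$, contrary to Theorem~\ref{thm:lower}.

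(2) The quotient is a countable abelian group in which every element has order at most $2$. By \eqref{eq:subadd} and \cite{Kaw09,Lev23}, the values of $\Kawt$ on a single coset differ by at most $1$. So the knots $K_1,K_3,K_5,\dots$ lie in distinct cosets, and the quotient is infinite.
\end{proof}

\begin{remark}
The knot $K'$ is a satellite of $J_1$ with winding number one, and its pattern is smoothly slice as a knot in $S^3$ by Lemma~\ref{lem:mirror-slice}. By \cite[Theorem~2.1]{CFHH13}, the zero surgeries on $K'$ and $J_1$ are smoothly homology cobordant. By Corollary~\ref{cor:snack}(1), the two knots are nevertheless not topologically concordant.
\end{remark}

\end{document}
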